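\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\Ht}{\mathcal H_2}
\newcommand{\ri}{\mathrm i}

\title{Uniqueness and Near-Optimality of Stationary Points in $\Ht$ Model Reduction of Symmetric Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the best $\Ht$ approximation of order $r$ to a symmetric system with one input and one output, equivalently the best rational $L^2$ approximation of a Markov function. The problem is nonconvex, and the methods in common use return only stationary points. Let $\kappa$ be the condition number of the state matrix. Baratchart and Wielonsky proved in 1993 that the stationary point is unique if $\kappa\le 5+2\sqrt6$. We determine the exact range. For each $r$, uniqueness holds for all systems with condition number at most $\kappa$ if and only if $\kappa\le 17+12\sqrt2$. The same threshold governs the uniqueness of the global minimizer. Beyond it, the error at every stationary point is at most $\sqrt\kappa$ times the optimal error, regardless of the full and reduced orders, and this factor is sharp up to a constant. For arbitrary $\kappa$, we also prove uniqueness for all large $r$ when the spectral density is positive almost everywhere, which was known under Szeg\H{o}'s condition, and for all $r$ under a log-concavity condition. The proofs use one-sided projections, which yield Hermite interpolants lying below the transfer function, together with a dual variable for the constraint on the spectrum.
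\end{abstract}

\section{Introduction}
Replacing a large linear system by a small one with nearly the same input-output behavior is a basic task in control and simulation. A standard formulation asks for a stable transfer function $G$ of order at most $r$ that minimizes the distance to the given transfer function $H$ in the $\Ht$ norm
\[
\|F\|^2 \;:=\; \frac1{2\pi}\int_{-\infty}^{\infty}|F(\ri\omega)|^2\,d\omega .
\]
The first-order conditions are Hermite interpolation conditions \cite{ML}, and the iterative rational Krylov algorithm (IRKA) \cite{GAB} aims to satisfy them by repeated projection; see \cite{MBDG} for its interpretation as a gradient method. The objective can have many stationary points, and their number over the complex field is studied in \cite{LKD}. One would like to know when a stationary point must be the global minimizer, and how much worse it can be otherwise.

The first question has been pursued furthest for symmetric systems $x'=-Ax+vu$, $y=v^Tx$ with $A=A^T$ positive definite, which describe diffusion processes and RC circuits. If the spectrum of $A$ lies in $[a,b]$ with $0<a<b$, then
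\begin{equation}\label{eq:H}
H(s)\;=\;v^T(sI+A)^{-1}v\;=\;\int_{[a,b]}\frac{d\mu(\lambda)}{s+\lambda}
\end{equation}
for a positive measure $\mu$. We allow any finite positive measure, with $A$ the multiplication by $\lambda$ on $L^2(\mu)$ and $v=1$, and we set
\[
\kappa:=\frac ba,\qquad \chi:=\frac{\sqrt\kappa-1}{\sqrt\kappa+1}.
\]
In approximation theory the problem is posed on the unit circle, for a Markov function $f(z)=\int (z-t)^{-1}d\widetilde\mu(t)$. The two forms are equivalent. Indeed, $f\mapsto \frac{\sqrt2}{1-s}f\big(\frac{1+s}{1-s}\big)$ is an isometry that preserves the order, and it takes Markov functions supported in $[-\chi,\chi]$ to the functions \eqref{eq:H} with $[a,b]=[\kappa^{-1/2},\kappa^{1/2}]$.

Baratchart and Wielonsky \cite{BW} proved that there is a unique stationary point of each order if $\chi\le\sqrt{2-\sqrt3}\approx0.518$, that is if $\kappa\le5+2\sqrt6\approx9.90$. Some restriction is needed, as Baratchart, Stahl and Wielonsky \cite{BSW99} constructed Markov functions whose best approximants are not unique for infinitely many orders. The same authors showed in \cite{BSW01} that uniqueness holds for all large $r$ if $\mu$ satisfies Szeg\H{o}'s condition. Further criteria appear in \cite{BSaW,B06}, and smooth complex densities are treated in \cite{BY}. On the algorithmic side, Flagg, Beattie and Gugercin \cite{FBG} proved local convergence of IRKA to local minimizers for \eqref{eq:H}. To our knowledge, the largest interval for which the theorem of \cite{BW} holds has remained undetermined, and no bound valid for all orders and all $\mu$ compares the error at a stationary point with the optimal error.

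\subsection{Problem and Contributions}
Let $\mathcal R_r$ be the set of real, strictly proper rational functions of order at most $r$ with all poles in the open left half-plane. We consider
\begin{equation}\label{eq:prob}
e_r\;:=\;\min_{G\in\mathcal R_r}\|H-G\| .
\end{equation}
A \emph{stationary point} is a function $G=\pi/q\in\mathcal R_r$ of order exactly $r$ at which the derivatives of $\|H-G\|^2$ with respect to the coefficients of $\pi$ and $q$ vanish.

Our main result, Theorem~\ref{thm:main}, finds the exact range of uniqueness. For each $r$, the stationary point is unique for every $\mu$ on $[a,b]$ if and only if
\[
\kappa\;\le\;17+12\sqrt2\;\approx\;33.97,\qquad\text{that is}\qquad \chi\le 1/\sqrt2 .
\]
The same is true of the global minimizer. For arbitrary $\kappa$, Theorem~\ref{thm:near} shows that every stationary point satisfies $\|H-G\|\le\sqrt\kappa\,e_r$, which is an a priori guarantee for any model to which IRKA converges. Theorem~\ref{thm:ae} weakens the Szeg\H{o} condition of \cite{BSW01} to positivity of the density almost everywhere, and Theorem~\ref{thm:lc} gives a class of densities with uniqueness for all $r$ and $\kappa$.

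The approach has points in common with that of Aliyev and Mengi \cite{AM}, who treat a different problem, the minimization of the pseudospectral abscissa. In their framework, a one-sided projection keeps the reduced function below the full one, and the two functions agree to first order at points supplied by earlier reduced problems. An eigenvalue function in a constraint is handled through a Lagrangian. We use the first two ingredients, with a dual bound from the confinement of the spectrum to $[a,b]$. We show that the map from interpolation points to reduced poles has a positive Jacobian whose weighted column sums are at most $2\chi^2$, for every $r$. This global estimate replaces the Hessian estimates and the topological index argument of \cite{BW}.

Several of the tools are classical in this setting. The error formula in Lemma~\ref{lem:hermite} is that of multipoint Pad\'e approximation \cite{GL,BW}, and its sign is used in \cite{FBG}. Lemma~\ref{lem:dual} is a form of the Gauss--Lobatto bound \cite{GM}, and Theorem~\ref{thm:der}(i) is Markov's formula for zeros of orthogonal polynomials \cite[Section 6.12]{Sz}. Other debts are noted where they arise.

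\subsection{Outline}
Section~\ref{sec:sf} introduces the subspace framework and derives its interpolation and derivative properties. Section~\ref{sec:uniq} establishes the threshold for uniqueness, and Section~\ref{sec:near} the near-optimality of all stationary points. Section~\ref{sec:ext} extends uniqueness to large $\kappa$ under conditions on the density. Examples in closed form are given in Section~\ref{sec:ex}. Two proofs are deferred to the appendices.

\section{Subspace Framework}\label{sec:sf}
In this section, we identify the stationary points with the fixed points of a map on the reduced poles. The following assumption, which says that $H\notin\mathcal R_r$, is in force throughout.

\begin{assumption}\label{ass}
The support of $\mu$ lies in $[a,b]$ and has more than $r$ points.
\end{assumption}

We rely on two known facts about \eqref{eq:prob}. First, the minimum is attained, and every minimizer has order exactly $r$, so is a stationary point \cite{B86,BOW}. Secondly, $G$ of order $r$ is stationary if and only if $H-G$ vanishes at the mirror image $-z$ of each pole $z$ of $G$ to at least twice the multiplicity of that pole \cite{ML,BOW}.

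Let $\sigma=(\sigma_1,\dots,\sigma_r)$ be shifts in the open right half-plane, closed under conjugation and possibly repeated. Put
\[
q_\sigma(\lambda):=\prod_{i=1}^r(\lambda+\sigma_i),\qquad
\mathcal V_\sigma:=\{\pi(A)q_\sigma(A)^{-1}v \mid \deg\pi<r\}.
\]
For distinct shifts, $\mathcal V_\sigma$ is spanned by the vectors $(A+\sigma_iI)^{-1}v$. If $V$ is an orthonormal basis for $\mathcal V_\sigma$, the one-sided projection of the system is
\[
H_\sigma(s):=(V^Tv)^T(sI+V^TAV)^{-1}V^Tv .
\]

To describe $H_\sigma$, let $d\nu:=d\mu/q_\sigma^2$, and let $p$ be the monic orthogonal polynomial of degree $r$ for $\nu$. Its zeros satisfy $a<\theta_1<\dots<\theta_r<b$. Denote by $\ell_j$ the Lagrange polynomials for these nodes, and by $w_j>0$ the Gauss weights, so that
\begin{equation}\label{eq:gauss}
\int P\,d\nu=\sum_{j=1}^r w_jP(\theta_j)\qquad\text{whenever }\deg P\le 2r-1 .
\end{equation}
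By \eqref{eq:gauss}, the vectors $w_j^{-1/2}\ell_j(A)q_\sigma(A)^{-1}v$ form an orthonormal basis for $\mathcal V_\sigma$. In this basis $V^TAV=\operatorname{diag}(\theta_j)$, and $V^Tv$ has entries $w_j^{1/2}q_\sigma(\theta_j)$. Hence
\begin{equation}\label{eq:Hsigma}
H_\sigma(s)=\sum_{j=1}^r\frac{w_jq_\sigma(\theta_j)^2}{s+\theta_j}.
\end{equation}
We write
\[
T(\sigma):=(\theta_1,\dots,\theta_r),\qquad \Phi(s):=\int\frac{p(\lambda)^2}{s+\lambda}\,d\nu(\lambda),
\]
hiding the dependence of $\nu,p,w_j,\Phi$ on $\sigma$. By Assumption~\ref{ass}, $\Phi$ has positive real part on the closed right half-plane. For the systems \eqref{eq:H}, IRKA takes the form of Algorithm~\ref{alg}.

\begin{algorithm}
\begin{algorithmic}[1]
\REQUIRE $A$, $v$, and $r$ shifts $\sigma^{(0)}$ as above.
\FOR{$k=0,1,2,\dots$}
\STATE $V\gets$ an orthonormal basis for $\mathcal V_{\sigma^{(k)}}$.
\STATE $\sigma^{(k+1)}\gets T(\sigma^{(k)})$, the eigenvalues of $V^TAV$ in increasing order.
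\ENDFOR
\end{algorithmic}
\caption{IRKA \cite{GAB} for a symmetric system}\label{alg}
\end{algorithm}

\subsection{Basic Results Regarding the Subspace Framework}
Both the lower and the upper bounds that we need come from one identity.

\begin{lemma}\label{lem:id}
For every polynomial $P$ with $\deg P\le2r$ and every $s\notin[-b,-a]$,
\[
\int\frac{P(\lambda)}{s+\lambda}\,d\nu(\lambda)=\sum_{j=1}^r\frac{w_jP(\theta_j)}{s+\theta_j}+\frac{P(-s)}{p(-s)^2}\,\Phi(s).
\]
\end{lemma}
\begin{proof}
The polynomial $P(\lambda)-P(-s)p(\lambda)^2/p(-s)^2$ vanishes at $\lambda=-s$. Its quotient by $s+\lambda$ has degree at most $2r-1$, and we apply \eqref{eq:gauss} to this quotient.
\end{proof}

\begin{lemma}[Monotonicity and Hermite Interpolation]\label{lem:hermite}
The following assertions hold.
\begin{itemize}
\item[\bf(i)] $\displaystyle H(s)-H_\sigma(s)=\Phi(s)\prod_{j=1}^r\Big(\frac{s-\sigma_j}{s+\theta_j}\Big)^2$. In particular, $H_\sigma\le H$ on $[0,\infty)$, and $H_\sigma$ is a Hermite interpolant of $H$ at the shifts.
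\item[\bf(ii)] The map $\theta\mapsto H_\theta$ is a bijection from the fixed points of $T$ onto the stationary points.
\end{itemize}
\end{lemma}
\begin{proof}
\textbf{(i)} Take $P=q_\sigma^2$ in Lemma~\ref{lem:id}, and use \eqref{eq:Hsigma}.

\textbf{(ii)} If $T(\theta)=\theta$, then $H_\theta$ has the $r$ distinct poles $-\theta_j$, and it is stationary by part (i). Conversely, let $G=\pi/q_\sigma$ be stationary. By part (i), $G-H_\sigma$ has at least $2r$ zeros in the right half-plane, counted with multiplicity, whereas its numerator has degree at most $2r-1$. Thus $G=H_\sigma$. Comparing poles gives $\sigma=T(\sigma)$ after reordering.
\end{proof}

\subsection{Derivatives of the Reduced Poles}
From now on the shifts are real, except possibly for $\sigma^{(0)}$. The next result is proved in Appendix~\ref{app:der}.

\begin{theorem}[Derivatives of the Reduced Poles]\label{thm:der}
\leavevmode
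\begin{itemize}
\item[\bf(i)] Let $\nu_t$ be positive measures on a compact interval, each with more than $r$ support points. Suppose their moments are continuously differentiable in $t$, with $\frac d{dt}\int\lambda^kd\nu_t=\int\lambda^k\psi_t\,d\nu_t$ for bounded functions $\psi_t$. Then the Gauss nodes of $\nu_t$ satisfy
\[
\frac{d\theta_j}{dt}=\frac1{w_j}\int\big(\psi_t(\lambda)-\psi_t(\theta_j)\big)(\lambda-\theta_j)\,\ell_j(\lambda)^2\,d\nu_t(\lambda).
\]
\item[\bf(ii)] The map $T$ is smooth on $(0,\infty)^r$, and
\begin{equation}\label{eq:jac}
\frac{\partial\theta_j}{\partial\sigma_i}=\frac{2\,\Phi(\sigma_i)}{w_j\,p'(\theta_j)^2\,(\theta_j+\sigma_i)}\;>\;0 .
\end{equation}
\end{itemize}
\end{theorem}

Thus $T$ preserves the componentwise order. Let $\mathbf 1:=(1,\dots,1)$.

\begin{corollary}\label{cor:bracket}
The sequences $T^k(a\mathbf1)$ and $T^k(b\mathbf1)$ converge monotonically to the least and the greatest fixed point of $T$. If these coincide, then there is exactly one stationary point, it is the global minimizer, and Algorithm~\ref{alg} converges to it from every $\sigma^{(0)}$.
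\end{corollary}
\begin{proof}
The values of $T$ lie in $(a,b)^r$. Hence the first sequence increases, the second decreases, and their limits are fixed by continuity. For any $\sigma^{(0)}$, induction gives $T^k(a\mathbf1)\le\sigma^{(k+1)}\le T^k(b\mathbf1)$. This applies in particular when $\sigma^{(0)}$ is a fixed point. The remaining claims follow from Lemma~\ref{lem:hermite}(ii), as global minimizers exist and are stationary.
\end{proof}

\subsection{A Dual Bound from the Spectral Constraint}
By \eqref{eq:jac}, the sensitivity of the poles is controlled by $\Phi$, which measures the gap between $H$ and its lower model. To bound $\Phi$ from above, we write the constraint on the spectrum as
\[
\rho(\lambda):=(\lambda-a)(b-\lambda)\ge0\quad\text{on the support of }\mu .
\]
We pair this constraint with the dual variable $R(\lambda)^2/(s+\lambda)$, where
\[
u_j:=\frac1{w_j\,p'(\theta_j)^2\rho(\theta_j)},\qquad
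R(\lambda):=p(\lambda)\sum_{j=1}^r\frac{u_j}{\lambda-\theta_j},\qquad
S(s):=\sum_{j=1}^r\frac{u_j}{s+\theta_j}.
\]
Note that $R$ is a polynomial of degree $r-1$ with $R(\theta_j)=u_jp'(\theta_j)$.

\begin{lemma}[Dual Bound]\label{lem:dual}
For all $s>0$,
\[
\Phi(s)\,S(s)\;\le\;\frac1{(s+a)(s+b)} .
\]
Equality holds if the support of $\mu$ consists of $r+1$ points including $a$ and $b$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:id} to $P=\rho R^2$, which has degree $2r$. We have $w_jP(\theta_j)=u_j$, as well as $R(-s)/p(-s)=-S(s)$ and $\rho(-s)=-(s+a)(s+b)$. Therefore
\[
0\;\le\;\int\frac{\rho R^2}{s+\lambda}\,d\nu\;=\;S(s)-(s+a)(s+b)\,S(s)^2\,\Phi(s),
\]
and we divide by $S(s)>0$.

For the case of equality, we show that $\rho R^2$ vanishes on the support. This is clear if $r=1$. Otherwise, for $\deg\pi\le r-2$, \eqref{eq:gauss} gives
\[
\int\rho R\,\pi\,d\nu=\sum_{j=1}^r\frac{\pi(\theta_j)}{p'(\theta_j)}=0,
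\]
since the sum is a divided difference of order $r-1$. Choosing $\pi$ to vanish at exactly all but one of the $r-1$ interior support points shows that $R$ vanishes at the remaining one.
\end{proof}

\section{Uniqueness of the Stationary Point}\label{sec:uniq}
We combine \eqref{eq:jac} with the dual bound. For $s\in(a,b)$, let
\[
g(s):=\frac{\rho(s)}{(s+a)(s+b)}=\frac{a+b-(s+ab/s)}{a+b+(s+ab/s)} .
\]
As $s+ab/s\ge2\sqrt{ab}$, we have $g(s)\le\chi^2$, with equality only at $s=\sqrt{ab}$. For $\sigma\in(a,b)^r$ and each $i$, \eqref{eq:jac} and Lemma~\ref{lem:dual} yield
\begin{equation}\label{eq:col}
\sum_{j=1}^r\frac1{\rho(\theta_j)}\,\frac{\partial\theta_j}{\partial\sigma_i}
\;=\;2\,\Phi(\sigma_i)S(\sigma_i)\;\le\;\frac{2g(\sigma_i)}{\rho(\sigma_i)} .
\end{equation}
The same weight $1/\rho$ appears on both sides, which suggests the metric
\[
d(\sigma,\sigma'):=\sum_{i=1}^r|\varphi(\sigma_i)-\varphi(\sigma_i')|,\qquad
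\varphi(s):=\log\frac{s-a}{b-s},\qquad \varphi'=\frac{b-a}{\rho}.
\]

\begin{lemma}[Contraction]\label{lem:contr}
If $\sigma,\sigma'\in(a,b)^r$ are distinct, then
\[
d\big(T(\sigma),T(\sigma')\big)<2\chi^2\,d(\sigma,\sigma').
\]
\end{lemma}
\begin{proof}
Join $\sigma$ to $\sigma'$ by the path $\sigma(t)$, $t\in[0,1]$, along which each $\varphi(\sigma_i(t))$ is affine in $t$. Let $\theta(t)=T(\sigma(t))$. Using the positivity in \eqref{eq:jac}, then \eqref{eq:col}, we obtain
\begin{align*}
d\big(T(\sigma),T(\sigma')\big)
&\le\int_0^1\sum_{i=1}^r\sum_{j=1}^r\varphi'(\theta_j)\frac{\partial\theta_j}{\partial\sigma_i}\,|\dot\sigma_i|\,dt\\
&\le\sum_{i=1}^r|\varphi(\sigma_i)-\varphi(\sigma'_i)|\int_0^12g(\sigma_i(t))\,dt .
\end{align*}
If $\sigma_i\ne\sigma'_i$, then $\sigma_i(t)=\sqrt{ab}$ for at most one $t$, so the last integral is less than $2\chi^2$.
\end{proof}

The next lemma shows that the factor $2\chi^2$ marks an actual loss of uniqueness, in every order.

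\begin{lemma}\label{lem:three}
Suppose $2\chi^2>1$. For each $r$, there is a measure $\mu$ on $[a,b]$, supported on $r+1$ points, that has at least three stationary points of order $r$.
\end{lemma}
\begin{proof}
Choose $\theta_1<\dots<\theta_r$ so close to $\sqrt{ab}$ that $2g(\theta_j)>1$ for all $j$. Then choose
\[
a=\lambda_0<\theta_1<\lambda_1<\dots<\theta_r<\lambda_r=b .
\]
With $p(\lambda)=\prod_j(\lambda-\theta_j)$ and $\Omega(\lambda)=\prod_l(\lambda-\lambda_l)$, let $\mu$ have the masses
\begin{equation}\label{eq:mass}
\mu(\{\lambda_l\})=\frac{q_\theta(\lambda_l)^2}{p(\lambda_l)\,\Omega'(\lambda_l)},\qquad l=0,\dots,r .
\end{equation}
They are positive, because $p(\lambda_l)$ and $\Omega'(\lambda_l)$ both have the sign $(-1)^{r-l}$. For $\deg\pi<r$,
\[
\int \frac{p\,\pi}{q_\theta^2}\,d\mu=\sum_{l=0}^r\frac{\pi(\lambda_l)}{\Omega'(\lambda_l)}=0,
\]
so $T(\theta)=\theta$.

By Lemma~\ref{lem:dual}, \eqref{eq:col} is an equality at $\sigma=\theta$. Hence the positive vector $y=(1/\rho(\theta_j))_j$ satisfies $y^TT'(\theta)>y^T$ componentwise. Let $z>0$ be a Perron vector of the positive matrix $T'(\theta)$, with eigenvalue $\eta$. Then $\eta\,y^Tz>y^Tz$, so $\eta>1$. For small $\varepsilon>0$, it follows that
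\[
T(\theta+\varepsilon z)\ge\theta+\varepsilon z,\qquad T(\theta-\varepsilon z)\le\theta-\varepsilon z .
\]
As $T$ preserves order, the iterates starting from these two points are monotone and bounded. They converge to fixed points strictly above and strictly below $\theta$.
\end{proof}

We can now prove the main result.

\begin{theorem}[Threshold for Uniqueness]\label{thm:main}
Fix $r\ge1$ and $0<a<b$. The following are equivalent.
\begin{itemize}
\item[\bf(i)] $\kappa\le17+12\sqrt2$, that is $\chi\le1/\sqrt2$.
\item[\bf(ii)] For every $\mu$ satisfying Assumption~\ref{ass}, there is exactly one stationary point.
\item[\bf(iii)] For every such $\mu$, problem \eqref{eq:prob} has exactly one global minimizer.
\end{itemize}
\end{theorem}
\begin{proof}
The condition $2\chi^2\le1$ reads $\sqrt\kappa\le3+2\sqrt2$, which is (i). Under this condition, Lemma~\ref{lem:contr} excludes two distinct fixed points, so (ii) follows from Corollary~\ref{cor:bracket}. Since global minimizers exist and are stationary, (ii) implies (iii). If (i) fails, then (ii) fails by Lemma~\ref{lem:three}. Appendix~\ref{app:best} shows that (iii) fails too, for some measure on the same $r+1$ points.
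\end{proof}

\noindent\textbf{Remark.} If $\kappa<17+12\sqrt2$ and $\theta$ is the fixed point, Lemma~\ref{lem:contr} also gives $d(\sigma^{(k+1)},\theta)\le(2\chi^2)^k\,d(\sigma^{(1)},\theta)$ for Algorithm~\ref{alg}. The rate depends neither on $r$ nor on the size of $A$.

\section{Near-Optimality of Every Stationary Point}\label{sec:near}
When there are several stationary points, their errors cannot differ by much. We compare them by counting zeros, in the spirit of the near-circularity argument for uniform approximation \cite{Tr}. The first step shows that the modulus of the error on the imaginary axis is determined by its norm, up to a factor depending only on $\kappa$.

\begin{lemma}\label{lem:flat}
Let $G$ be a stationary point and $E=H-G$. For each real $\omega$, the ratio $|E(\ri\omega)|^2/\|E\|^2$ lies between the least and the greatest value on $[a,b]$ of
\[
k_\omega(\lambda):=\frac{2\lambda}{\lambda^2+\omega^2}.
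\]
The quotient of the greatest value by the least is at most $\kappa$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:hermite},
\begin{equation}\label{eq:E}
E(s)=\Phi(s)\prod_{j=1}^r\Big(\frac{s-\theta_j}{s+\theta_j}\Big)^2,\qquad
\Phi(s)=\int\frac{d\tau(\lambda)}{s+\lambda},\qquad d\tau:=p^2d\nu .
\end{equation}
Thus $|E|=|\Phi|$ on the imaginary axis. We integrate the identity
\[
\frac1{(\lambda+\ri\omega)(\lambda'-\ri\omega)}=\frac1{\lambda+\lambda'}\Big(\frac1{\lambda+\ri\omega}+\frac1{\lambda'-\ri\omega}\Big)
\]
against $d\tau(\lambda)\,d\tau(\lambda')$ to get
\[
|E(\ri\omega)|^2=\int k_\omega(\lambda)\,\Phi(\lambda)\,d\tau(\lambda).
\]
A further integration in $\omega$ gives $\|E\|^2=\int\Phi\,d\tau$. Hence the ratio is an average of $k_\omega$ over $[a,b]$. Finally, the derivative of $\log k_\omega$ with respect to $\log\lambda$ is $(\omega^2-\lambda^2)/(\omega^2+\lambda^2)$, which lies in $[-1,1]$.
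\end{proof}

\begin{theorem}[Near-Optimality]\label{thm:near}
Every stationary point $G$ satisfies
\[
\|H-G\|\;\le\;\sqrt\kappa\;e_r .
\]
\end{theorem}
\begin{proof}
Let $G_*$ be a global minimizer. Put $E=H-G$ and $E_*=H-G_*$, and suppose that $\eta:=\|E\|/(\sqrt\kappa\,\|E_*\|)>1$. Lemma~\ref{lem:flat} applies to both errors, and gives
\[
|E(\ri\omega)|\ge\eta\,|E_*(\ri\omega)|>0\qquad\text{for all real }\omega .
\]
By \eqref{eq:E}, the quotient $E/E_*$ has a finite limit as $|s|\to\infty$. This limit has modulus at least $\eta$, as we see along the imaginary axis. Consequently, $|E_*|<|E|$ on the boundary of every sufficiently large half-disk $\{|s|<L,\ \operatorname{Re}s>0\}$.

Again by \eqref{eq:E}, $E$ has exactly $2r$ zeros in such a half-disk. By Rouch\'e's theorem, so does $E-E_*=G_*-G$. But $G_*-G$ is a nonzero rational function whose numerator has degree at most $2r-1$, a contradiction.
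\end{proof}

In particular, any bound on the $\Ht$ error of any stable reduced model of order $r$ carries over, with the factor $\sqrt\kappa$, to all stationary points. Section~\ref{sec:ex} shows that this factor cannot be lowered by more than a constant.

\section{Extensions to Arbitrary Condition Numbers}\label{sec:ext}
The measures in Lemma~\ref{lem:three} are the ones that make the dual bound an equality. For measures with a density, uniqueness can persist for every $\kappa$.

\subsection{Densities Positive Almost Everywhere}
We use the extension of Rakhmanov's theorem to varying weights, due to L\'opez Lagomasino \cite{Lo}; see also \cite{CL}. The following special case suffices. Suppose the absolutely continuous part of $\mu$ has a positive density almost everywhere on $[a,b]$. For each $r$, choose any $\sigma\in[a,b]^r$, so that the zeros of $q_\sigma$ stay in $[-b,-a]$. Let $P_{r-1},P_r$ be the orthonormal polynomials for $d\nu=d\mu/q_\sigma^2$ with positive leading coefficients. Then, as $r\to\infty$,
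\begin{equation}\label{eq:lopez}
P_r^2\,d\nu\to\frac{d\lambda}{\pi\sqrt{\rho(\lambda)}}\ \text{ weakly},\qquad
\frac{P_r(z)}{P_{r-1}(z)}\to\frac{2z-a-b+2\sqrt{(z-a)(z-b)}}{b-a}.
\end{equation}
The second limit is locally uniform on $\mathbb C\setminus[a,b]$, and the root behaves like $z$ at infinity.

\begin{theorem}\label{thm:ae}
Suppose the absolutely continuous part of $\mu$ has a positive density almost everywhere on $[a,b]$. Then there is exactly one stationary point of order $r$ for all sufficiently large $r$.
\end{theorem}
\begin{proof}
We now use the coordinates $\log\sigma_i$. By \eqref{eq:jac}, the column sums of the Jacobian in these coordinates are
\begin{equation}\label{eq:logcol}
\sum_{j=1}^r\frac{\sigma_i}{\theta_j}\frac{\partial\theta_j}{\partial\sigma_i}=2\Phi(\sigma_i)\big(M(0)-M(\sigma_i)\big),\quad
M(s):=\sum_{j=1}^r\frac1{w_jp'(\theta_j)^2(s+\theta_j)} .
\end{equation}
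Let $c_{r-1},c_r$ be the leading coefficients of $P_{r-1},P_r$, so that $P_r=c_rp$. Evaluating $\int P_{r-1}\ell_j\,d\nu$ once by \eqref{eq:gauss} and once by orthogonality gives $w_jP_{r-1}(\theta_j)=1/(c_{r-1}p'(\theta_j))$. The partial fraction expansion of $P_{r-1}/p$ then shows that
\[
\frac{M(s)}{c_r^2}=-\frac{c_{r-1}}{c_r}\,\frac{P_{r-1}(-s)}{P_r(-s)},
\qquad\text{while}\qquad
c_r^2\,\Phi(s)=\int\frac{P_r^2\,d\nu}{s+\lambda}.
\]
The function $zP_{r-1}(z)/P_r(z)$ is analytic outside $[a,b]$, including at infinity, where it equals $c_{r-1}/c_r$. Averaging it over a large circle and using \eqref{eq:lopez} gives $c_{r-1}/c_r\to(b-a)/4$. With $D(s):=\sqrt{(s+a)(s+b)}$, we deduce from \eqref{eq:lopez} that
\[
\frac{M(s)}{c_r^2}\to\frac12\Big(s+\frac{a+b}2-D(s)\Big),\qquad c_r^2\,\Phi(s)\to\frac1{D(s)},
\]
uniformly for $s\in[0,b]$. The convergence is also uniform in $\sigma\in[a,b]^r$, because \eqref{eq:lopez} holds for every sequence of choices of $\sigma$. Hence \eqref{eq:logcol} equals
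\[
1-\frac{\sigma_i+\sqrt{ab}}{D(\sigma_i)}+o(1),
\]
uniformly in $i$ and $\sigma$. The fraction has a positive lower bound on $[a,b]$. For large $r$, therefore, all column sums are at most a constant less than one. As in Lemma~\ref{lem:contr}, $T$ is a contraction of $[a,b]^r$ in the metric $\sum_i|\log\sigma_i-\log\sigma'_i|$, and it has only one fixed point.
\end{proof}

\subsection{Log-Concave Densities}
The next result holds in every order. It parallels the uniqueness of optimal scalar quantizers for log-concave densities \cite{Ki}. Invariance properties of the kernel are used in a related way for monosplines in \cite{BD}.

\begin{theorem}\label{thm:lc}
Let $d\mu=f(\lambda)\,d\lambda$, where $f>0$ on $(a,b)$ and $t\mapsto\log f(e^t)$ is concave. Then there is exactly one stationary point of each order.
\end{theorem}
\begin{proof}
We first show that
\begin{equation}\label{eq:subhom}
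T(\gamma\sigma)<\gamma\,T(\sigma)\quad\text{componentwise, for }1<\gamma<\kappa .
\end{equation}
Extend $f$ by zero, and put $f_0(\lambda)=f(\gamma\lambda)$ and $f_1=f$. Define
\[
d\nu_t=\frac{(1-t)f_0+tf_1}{q_\sigma^2}\,d\lambda,\qquad t\in[0,1].
\]
The Gauss nodes of $\nu_1$ are $T(\sigma)$, and a change of variable shows that those of $\nu_0$ are $T(\gamma\sigma)/\gamma$.

For $0<t<1$, Theorem~\ref{thm:der}(i) applies with $\psi_t=(f_1-f_0)/((1-t)f_0+tf_1)$. This function equals $-1/(1-t)$ on $(a/\gamma,a]$ and $1/t$ on $[b/\gamma,b)$. In between, it takes intermediate values and is an increasing function of $f_1/f_0$, which is nondecreasing by concavity. Thus $\psi_t$ is nondecreasing and takes different values on the two end intervals. It follows that $d\theta_j/dt>0$, which proves \eqref{eq:subhom}.

Now let $\theta\ne\theta'$ be fixed points, labeled so that $\gamma:=\max_j\theta'_j/\theta_j>1$. Then $\gamma<\kappa$, and
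\[
\theta'=T(\theta')\le T(\gamma\theta)<\gamma\theta .
\]
This is false at an index where the maximum is attained.
\end{proof}

The theorem covers $f(\lambda)=\lambda^{\alpha}(\lambda-a)^{\beta}(b-\lambda)^{\delta}$ for all real $\alpha$ and all $\beta,\delta\ge0$.

\section{Examples}\label{sec:ex}
Three examples with $r=1$ illustrate the limits of the results.

\medskip
\noindent\textit{\textbf{The threshold.}} Let $H(s)=\sqrt a/(s+a)+\sqrt b/(s+b)$. The least squared error with a pole at $-\theta$ is $\|H\|^2-2\theta H(\theta)^2$. Writing $\theta=\sqrt{ab}\,e^{2t}$ and $L=\frac14\log\kappa$, we have
\[
2\sqrt\theta\,H(\theta)=\operatorname{sech}(t-L)+\operatorname{sech}(t+L).
\]
This function is even, and its second derivative at $0$ has the sign of $2\tanh^2L-1=2\chi^2-1$. So there are at least two global minimizers as soon as $\kappa>17+12\sqrt2$.

\medskip
\noindent\textit{\textbf{The factor $\sqrt\kappa$.}} Let $\kappa>3$ and
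\[
H(s)=\frac1{s+1}+\frac{\kappa/8}{s+\kappa}.
\]
Then $e_1\le\|1/(s+1)\|=1/\sqrt2$. As $T(\sigma)$ is the mean of $\nu$,
\[
0\le T(\sigma)-1\le\kappa\,\frac{\nu(\{\kappa\})}{\nu(\{1\})}\le\frac{(1+\sigma)^2}8 .
\]
Hence $T$ maps $[1,3]$ into itself and has a fixed point $\theta$ there. In \eqref{eq:E}, the measure $\tau$ has mass $\frac\kappa8\big(\frac{\kappa-\theta}{\kappa+\theta}\big)^2$ at $\kappa$, and $\|E\|^2=\int\Phi\,d\tau\ge\tau(\{\kappa\})^2/(2\kappa)$. Therefore
\[
\|H-H_\theta\|\;\ge\;\frac{\sqrt\kappa}8\Big(\frac{\kappa-3}{\kappa+3}\Big)^2e_1 .
\]

\medskip
\noindent\textit{\textbf{Several inputs.}} Let $H(s)=\operatorname{diag}(1,\varepsilon)/(s+1)$ with $\varepsilon>0$, which is symmetric with $A=I$. Both $\operatorname{diag}(1,0)/(s+1)$ and $\operatorname{diag}(0,\varepsilon)/(s+1)$ are stationary, and the ratio of their errors is $\varepsilon$. Hence neither Theorem~\ref{thm:main} nor Theorem~\ref{thm:near} extends to matrix-valued transfer functions.

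\section{Concluding Remarks}
For symmetric systems with one input and one output, a one-sided projection gives an interpolating lower model, and a dual variable for the spectral constraint bounds its error. Together they show that stationary points and global minimizers are unique, for every spectral measure and in any given order, exactly when $\kappa\le17+12\sqrt2$. For larger $\kappa$, every stationary point is within the factor $\sqrt\kappa$ of the optimum, and uniqueness is restored by either condition of Section~\ref{sec:ext}.

Some quantitative questions remain. The worst ratio of a stationary error to the optimal error is $1$ up to the threshold, and lies between $(\frac18-o(1))\sqrt\kappa$ and $\sqrt\kappa$ for large $\kappa$, but we have not determined it exactly. Also, Theorem~\ref{thm:ae} gives no explicit order beyond which uniqueness holds. For a given system, Corollary~\ref{cor:bracket} offers a substitute: uniqueness holds precisely when the runs of Algorithm~\ref{alg} from $a\mathbf1$ and $b\mathbf1$ have the same limit.

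\appendix
\section{Proof of Theorem~\ref{thm:der}}\label{app:der}
\textbf{(i)} The coefficients of the monic orthogonal polynomial $p_t$ solve a nonsingular linear system in the moments, and its zeros are simple. Hence the zeros are continuously differentiable, and smooth if the moments are. Fix $t_0$, and let $p$, $\ell_j$, $w_j$, $\psi$, $\nu$ refer to $t_0$. Since $\deg\ell_j<r$, we have $\int p_t\ell_j\,d\nu_t=0$ for all $t$. At $t_0$,
\[
\frac{\partial p_t}{\partial t}=-\sum_{k=1}^r\dot\theta_k\,p'(\theta_k)\,\ell_k,\qquad \int\ell_k\ell_j\,d\nu=\delta_{kj}w_j .
\]
Differentiating the orthogonality relation therefore gives
\[
\dot\theta_j\,p'(\theta_j)\,w_j=\int\psi\,p\,\ell_j\,d\nu=\int\big(\psi-\psi(\theta_j)\big)\,p\,\ell_j\,d\nu .
\]
It remains to substitute $p=p'(\theta_j)(\lambda-\theta_j)\ell_j$.

\textbf{(ii)} The moments of $d\mu/q_\sigma^2$ are smooth in $\sigma$. Taking $t=\sigma_i$, we have $\psi(\lambda)=-2/(\lambda+\sigma_i)$, so
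\[
\psi(\lambda)-\psi(\theta_j)=\frac{2(\lambda-\theta_j)}{(\lambda+\sigma_i)(\theta_j+\sigma_i)} .
\]
Inserting this in (i), and using $(\lambda-\theta_j)^2\ell_j^2=p^2/p'(\theta_j)^2$, we obtain \eqref{eq:jac}. \hfill$\square$

\section{Completion of the Proof of Theorem~\ref{thm:main}}\label{app:best}
Suppose $2\chi^2>1$, and keep the points $\lambda_0,\dots,\lambda_r$ from the proof of Lemma~\ref{lem:three}. Let $\mathcal P$ be the open simplex of probability measures with exactly this support, and let $\mathcal Q:=\prod_{j=1}^r(\lambda_{j-1},\lambda_j)$. Both are connected manifolds of dimension $r$. Normalizing the masses \eqref{eq:mass} defines a continuous map $\Psi:\mathcal Q\to\mathcal P$.

For $\mu\in\mathcal P$, we claim that $T(\theta)=\theta$ if and only if $\theta\in\mathcal Q$ and $\Psi(\theta)=\mu$. Sufficiency was shown in Lemma~\ref{lem:three}. Conversely, let $T(\theta)=\theta$. The vector with entries $\mu(\{\lambda_l\})\,p(\lambda_l)/q_\theta(\lambda_l)^2$ is nonzero, and it is orthogonal to $(\pi(\lambda_l))_l$ whenever $\deg\pi<r$. It is thus a multiple of $(1/\Omega'(\lambda_l))_l$. Hence the numbers $p(\lambda_l)$ alternate in sign, so $\theta\in\mathcal Q$ and $\mu=\Psi(\theta)$. In view of Lemma~\ref{lem:three}, the claim shows that $\Psi$ is not injective.

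Assume now that every $\mu\in\mathcal P$ has a unique global minimizer, and denote its mirrored poles by $N(\mu)\in\mathcal Q$. By the claim, $\Psi\circ N$ is the identity.

The map $N$ is continuous. To see this, let $\mu_n\to\mu$ in $\mathcal P$. The minimizers for $\mu_n$ have poles in $[-b,-a]$ and positive residues, which are bounded by the monotonicity in Lemma~\ref{lem:hermite}(i). Every subsequence thus has a further subsequence along which poles and residues converge. The resulting $\Ht$ limit lies in $\mathcal R_r$ and is a global minimizer for $\mu$. It therefore has the $r$ distinct poles $-N(\mu)$, which proves $N(\mu_n)\to N(\mu)$.

Being continuous and injective, $N$ has an open image in $\mathcal Q$, by invariance of domain. The image is also closed in $\mathcal Q$, since it equals $\{\theta\in\mathcal Q\mid N(\Psi(\theta))=\theta\}$. Hence $N$ is onto, and $\Psi$ is injective. This contradiction shows that some $\mu\in\mathcal P$ has more than one global minimizer. \hfill$\square$

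\end{document}
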